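# Nonclassicality of an atom-molecule Bose-Einstein condensate at all large orders and every nonzero time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher-order quantum statistics of a two-mode atom-molecule Bose-Einstein condensate (BEC) are determined without perturbation theory. For every coupling, detuning and nonzero interaction time, and for almost every coherent input, the moments of large order are shown to obey one explicit asymptotic law. It follows that atomic amplitude powered squeezing, intermodal antibunching and Hillery-Zubairy entanglement are present together at all sufficiently large orders, and their exponential rates are obtained exactly. The entanglement survives any partial loss and the randomization of the overall phase. The molecules are antibunched at large orders when their mean number has increased and bunched when it has decreased. Atomic antibunching is confined to finitely many orders.

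## I. Introduction

Squeezing, antibunching and entanglement of bosonic modes are usually detected through inequalities between moments. Each inequality belongs to a hierarchy, whose higher members can succeed where the lowest one fails. A natural system in which to examine these hierarchies is the two-mode atom-molecule BEC [1]. Its Hamiltonian also describes second-harmonic generation and degenerate down-conversion with a quantized pump.

Giri, Thapliyal, Sen and Pathak [2] studied this system with both modes initially coherent. They used an operator solution of third order in the coupling $\Omega$, restricted to $\Omega t<1$. They found amplitude squared squeezing, higher-order antibunching and higher-order entanglement, and noticed that the last two signatures deepen over the first few orders. Such an expansion cannot reach later times. It also cannot reach large orders, since a moment of order $N$ involves states that evolve on the time scale $1/(\Omega\sqrt N)$.

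Several related results are known in the optical setting. Hong and Mandel [3] found their form of squeezing at all orders within the parametric and short-time approximations. Hillery [4] deduced from the Manley-Rowe relations that harmonic and subharmonic fields grown from the vacuum are nonclassical at all times. More recently, Shchesnovich [5] gave exact representations of the evolution in each invariant subspace. For down-conversion with vacuum signal and idler, Chinni and Quesada [6] treated pump depletion by a cumulant expansion, and Xing and Ralph [7] resummed the perturbation series for moments through fourth order. To our knowledge, the higher-order criteria have not been decided at arbitrary times for two occupied coherent modes.

Here we do this for all sufficiently large orders and almost all inputs. Section II states and proves an asymptotic law for the moments. Sections III, IV and V apply it to squeezing, antibunching and entanglement. Section VI summarizes the results and their limits.

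## II. Model Hamiltonian

With $\hbar=1$, the atomic mode $a$ and the molecular mode $b$ are governed by [1,2]

$$H=\frac{\Delta}{2}a^\dagger a+\frac{\Omega}{2}\left(a^{\dagger2}b+a^2b^\dagger\right),\tag{1}$$

where $\Omega>0$ and $\Delta$ is real. The total atom number $\hat N=N_a+2N_b$ is conserved. Averages are taken in the exact state $|\psi\rangle=e^{-iHt}|\alpha,\beta\rangle$, where $|\alpha,\beta\rangle$ is a product of coherent states. For integers $n,m\ge0$ we put $N=n+2m$ and

$$G_{n,m}=\langle a^{\dagger n}a^nb^{\dagger m}b^m\rangle,\qquad \Lambda_{n,m}=\frac{n!\,m!\,|\beta|^{N}}{\Gamma(N/2+1)}.\tag{2}$$

**Main result.** *Fix $\Omega$, $\Delta$, any $t\neq0$, and the phases of $\alpha$ and $\beta$. For Lebesgue-almost every pair $(|\alpha|,|\beta|)$,*

$$G_{n,m}=\Lambda_{n,m}\,e^{O(N^{0.9})},\qquad |\langle a^nb^{\dagger m}\rangle|^2=\Lambda_{n,0}\Lambda_{0,m}\,e^{O(N^{0.9})}\tag{3}$$

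*as $N\to\infty$, uniformly over all $n,m$ with $n+2m=N$.*

We call an input *typical* at time $t$ if (3) holds. The leading terms are independent of $t$, $\Omega$, $\Delta$ and $\alpha$, although the error constants are not. The exponent $0.9$ is not optimized.

The upper bounds follow from number conservation. For the lower bounds we show that in a sector of large $N$ the dynamics carries appreciable amplitude to every atom-molecule composition. We then exclude cancellations for almost all inputs. Below, $C$ denotes positive constants independent of $N$, and $N$ is taken sufficiently large.

### A. Upper bounds

As in Hillery's argument [4], we use the conserved distribution of $\hat N$. Since $\binom kn u^n\le(1+u)^k$ for $u>0$, every $z>1$ gives

$$G_{n,m}\le\frac{n!\,m!\,\langle z^{\hat N}\rangle}{(z-1)^n(z^2-1)^m},\qquad \langle z^{\hat N}\rangle=e^{|\alpha|^2(z-1)+|\beta|^2(z^2-1)}.\tag{4}$$

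For $\beta\ne0$ take $z^2=1+\nu/|\beta|^2$ with $\nu=N/2$. Then $e^{-|\beta|/\sqrt\nu}\le(z-1)|\beta|/\sqrt\nu\le1$, so

$$G_{n,m}\le n!\,m!\left(\frac{e|\beta|^2}{\nu}\right)^{\nu}\exp\left(\frac{|\alpha|^2\sqrt\nu}{|\beta|}+\frac{n|\beta|}{\sqrt\nu}\right)\le\Lambda_{n,m}e^{C\sqrt N}.\tag{5}$$

Together with the Cauchy-Schwarz inequality $|\langle a^nb^{\dagger m}\rangle|^2\le G_{n,0}G_{0,m}$, this proves both upper bounds in (3).

### B. Spectrum of a large sector

Write $N=2M+\sigma$ with $\sigma\in\{0,1\}$, and use the Fock basis $e_j=|2j+\sigma,M-j\rangle$, $0\le j\le M$. Up to a phase, the evolution in this sector is $e^{-isK}$, with $s=\Omega t\sqrt M$ and $K=(H+\Delta/4)/(\Omega\sqrt M)$. Explicitly,

$$\begin{gathered}Ke_j=c_{j+1}e_{j+1}+d_je_j+c_je_{j-1},\\ c_j^2=j\left(j+\sigma-\tfrac12\right)\frac{M+1-j}{M},\qquad d_j=\delta\left(j+\tfrac\sigma2+\tfrac14\right),\qquad \delta=\frac{\Delta}{\Omega\sqrt M}.\end{gathered}\tag{6}$$

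Here $c_0=c_{M+1}=0$, and $2^{-1/2}\le c_j\le j+1$ otherwise.

The reduction of this matrix to a sextic oscillator and its semiclassical quantization are known [8,9]. We need a uniform error estimate close to the top of the potential barrier, so we give the derivation.

Let $Kv=-\lambda v$, and set

$$P(X)=\sum_j\frac{v_jX^{2j+\sigma}}{\sqrt{(2j+\sigma)!(M-j)!}}.$$

On such polynomials $2H/\Omega$ acts as $\partial_X^2+\frac12X^2(N-X\partial_X)+(\Delta/\Omega)X\partial_X$. Substituting $P=\phi\exp[X^4/16-\Delta X^2/(4\Omega)]$ and $X=2M^{1/4}y$ gives

$$\phi''+(4M)^2Q\phi=0,\qquad Q=h+y^2\left[\frac{2N+3}{4M}-\left(y^2-\frac\delta2\right)^2\right],\qquad h=\frac{\lambda}{2M}.\tag{7}$$

The function $\phi$ decays at infinity, has parity $(-1)^\sigma$, and has at most $M$ positive zeros. By Sturm's oscillation theorem, the eigenvalues $\lambda_0<\dots<\lambda_M$ of $-K$ are therefore the lowest $M+1$ eigenvalues of (7) with that parity. The index $\mu$ of $\lambda_\mu$ counts the positive zeros.

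Suppose $M^{1/2}\le\lambda\le M^{2/3}$. Then $Q$ has a single positive zero $y_*$, which is simple and tends to $1$. For the decaying solution and $y<y_*$, put $\xi=4M\int_y^{y_*}\sqrt Q\,dy'$ and $Z=Q^{1/4}\phi$. Writing $Z=\rho\cos\vartheta$ and $dZ/d\xi=-\rho\sin\vartheta$, we obtain

$$\frac{d\vartheta}{d\xi}=1+\varepsilon\cos^2\vartheta,\qquad \varepsilon=(4M)^{-2}Q^{-3/4}(Q^{-1/4})''.$$

On $[\frac12,\infty)$ we use Olver's theorem for a simple turning point [10, Chap. 11, Theorem 3.1]. It states that the decaying solution and its derivative equal their Airy approximants up to an error $O(e^{C\mathcal V/M}-1)$ relative to the Airy envelopes, where $\mathcal V$ is the variation of the error-control function. Here $\mathcal V$ is uniformly bounded, because the coefficients of $Q$ tend to those of $y^2-y^6$. Thus $\vartheta=\xi-\pi/4+O(1/M)$ at $y=\frac12$, on the branch for which the zeros of $\phi$, counted from the right, correspond to $\vartheta=\frac\pi2,\frac{3\pi}2,\dots$.

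On $[0,\frac12]$, $Q$ is comparable to $h+y^2$, while $|Q'|\le Cy$ and $|Q''|\le C$. The additional phase error is at most

$$\int|\varepsilon|\,d\xi\le\frac CM\int_0^{1/2}(h+y^2)^{-3/2}dy=O(1/\lambda).$$

Since $Q'(0)=0$, the eigenvalue condition is $\vartheta|_{y=0}=\pi(\mu+\sigma/2)$. Hence

$$\Phi(\lambda_\mu)=\pi\left(\mu+\tfrac\sigma2+\tfrac14\right)+O(1/\lambda_\mu),\qquad \Phi(\lambda)=4M\int_0^{y_*}\sqrt Q\,dy.\tag{8}$$

By continuity of $\vartheta$ in $\lambda$, each such phase value in the range is attained. Also $\Phi\sim\pi M/2$, so all these levels have $\mu\le M$ and belong to $-K$.

The integral of $\sqrt Q$ over $[\frac12,y_*]$ depends smoothly on the coefficients of $Q$. On $[0,\frac12]$ we have $Q=(h+y^2)[1+O(y^2+M^{-1})]$. Differentiating the two parts gives

$$2\Phi'(\lambda)=\ln(M/\lambda)+O(1),\qquad \Phi''(\lambda)=O(1/\lambda).\tag{9}$$

The quantity $2\Phi'$ is the classical period. As $\lambda$ crosses $[M^{0.6},M^{0.61}]$, the ratio $s/(2\Phi')$ changes by an amount of order $\sqrt M/\ln M$. This is where $t\ne0$ is used. We can therefore choose $\lambda_*$ in that interval so that $T=2\Phi'(\lambda_*)$ satisfies

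$$s/T\in\mathbb Z+\tfrac14,\qquad T\le0.4\ln M+C.\tag{10}$$

Consider the window $|\lambda-\lambda_*|\le w=M^{0.02}$. By (8) and (9), it contains $O(w\ln M)$ eigenvalues, at least one of them within distance $1$ of $\lambda_*$. Taylor expansion of $\Phi$, with remainder $O(w^2/\lambda_*)$, shows that in this window

$$\lambda_\mu=\text{const}+2\pi\mu/T+O(M^{-0.56}).\tag{11}$$

### C. Eigenvectors and speed of dissociation

Let $L=\lceil M^{0.62}\rceil$, and call $L\le j\le M-L$ the bulk. We first show that every real normalized eigenvector in the window satisfies

$$v_j^2+v_{j+1}^2\ge M^{-C}\quad\text{throughout the bulk}.\tag{12}$$

We use a quadratic form familiar from the theory of Jacobi matrices [11],

$$S_j=c_{j+1}^2(v_j^2+v_{j+1}^2)+c_{j+1}(\lambda+d_j)v_jv_{j+1}.$$

It vanishes for $j=-1$ and $j=M$, and the eigenvalue equation gives

$$S_j-S_{j-1}=(c_{j+1}^2-c_j^2)v_j^2+\delta c_jv_{j-1}v_j.\tag{13}$$

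In the bulk, $c_{j+1}\ge L/\sqrt2\ge|\lambda+d_j|$. Thus $S_j$ lies between $\frac12$ and $\frac32$ times $c_{j+1}^2(v_j^2+v_{j+1}^2)$. Equation (13) then gives

$$|S_j/S_{j-1}-1|\le C\left[j^{-1}+(M-j)^{-1}\right]\qquad(L<j\le M-L).$$

Any two bulk values of $S_j$ therefore differ by a factor of at most $M^C$. Let $S$ be the largest, so that $v_j^2\le4S/L^2$ in the bulk.

For $j\le L$ we have $c_{j+1}^2-c_j^2\ge(j+1)/3$. For $j>M-L$ this difference is at most $-M/2$. Summing (13) over these ranges and using $\delta=O(M^{-1/2})$ yields

$$S_L\ge\frac14\sum_{j\le L}v_j^2,\qquad S_{M-L}\ge\frac M4\sum_{j>M-L}v_j^2-C\sqrt M\,v_{M-L}^2.$$

Since $L^2>M$, it follows that $1=\sum_jv_j^2\le CS$. This proves (12).

Next we show that for every fixed $p$, all $k\le L+1$ and all $|\tau|\le T/4+1$,

$$\sum_{j>M^{0.84}}|\langle e_j|e^{-i\tau K}|e_k\rangle|^2=O(M^{-p}).\tag{14}$$

Denote these amplitudes by $\omega_j$, and let $W=\sum_j(j+L)^q|\omega_j|^2$ for a fixed positive integer $q$. From (6) and $c_j\le j+L$,

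$$\left|\frac{dW}{d\tau}\right|\le2q\sum_j(j+L)^q|\omega_j\omega_{j-1}|\le q\left[1+(1+1/L)^q\right]W.$$

Gronwall's inequality and (10) give $W\le CL^qe^{qT/2}\le CM^{0.82q}$. The left side of (14) is thus $O(M^{-0.02q})$, and $q$ is arbitrary.

### D. Transition amplitudes

Let $u_{j,k}=\langle e_j|e^{-isK}|e_k\rangle$, taken as zero for indices outside $[0,M]$. We claim that

$$\max_{k\le2M^{0.84}}\left(|u_{j,k}|+|u_{j+1,k}|\right)\ge e^{-M^{0.63}}\qquad(-1\le j\le M).\tag{15}$$

First let $j$ lie in the bulk. Apply (12) to a level within distance $1$ of $\lambda_*$. This gives $j'\in\{j,j+1\}$ and $k'\in\{L,L+1\}$ for which its eigenvector has $|v_{j'}v_{k'}|\ge M^{-C}$. Choose a real smooth function $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Define

$$\kappa_\mu=\chi\!\left(\frac{\lambda_\mu-\lambda_*}{w}\right)v^{(\mu)}_{j'}v^{(\mu)}_{k'},\qquad g(\tau)=\sum_\mu\kappa_\mu e^{i\lambda_\mu\tau},\qquad B(\theta)=\sum_\mu\kappa_\mu e^{i\mu\theta}.$$

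The $\kappa_\mu$ are real, so $|B|$ is even and attains its maximum on $[0,\pi]$. That maximum is at least $\max|\kappa_\mu|\ge M^{-C}$.

By (10), $\theta=2\pi(s+\tau)/T$ covers $[0,\pi]$ modulo $2\pi$ as $\tau$ covers $[-T/4,T/4]$. By (11), $|g(s+\tau)|$ and $|B(\theta)|$ differ there by at most

$$CM^{-0.06}\sum_\mu|\kappa_\mu|\le CM^{-0.04}\ln M\,\max_\mu|\kappa_\mu|.$$

Hence $|g(s+\tau_0)|\ge\frac12M^{-C}$ for some $|\tau_0|\le T/4$.

Writing $\chi(x)=\int\hat\chi(\zeta)e^{i\zeta x}d\zeta$, we also have

$$g(s+\tau_0)=\int\hat\chi(\zeta)e^{-i\zeta\lambda_*/w}\sum_ku_{j',k}\langle e_k|e^{-i(\tau_0+\zeta/w)K}|e_{k'}\rangle\,d\zeta.$$

The region $|\zeta|>w$ contributes less than any inverse power of $M$, because $\hat\chi$ decreases rapidly. For $|\zeta|\le w$, the same is true of the terms $k>M^{0.84}$, by (14). Therefore

$$\max_{k\le M^{0.84}}|u_{j',k}|\ge M^{-C}\tag{16}$$

with a larger $C$.

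To leave the bulk, we use the fact that $K$ commutes with $e^{-isK}$:

$$c_{j+1}u_{j+1,k}+d_ju_{j,k}+c_ju_{j-1,k}=c_{k+1}u_{j,k+1}+d_ku_{j,k}+c_ku_{j,k-1}.$$

Put $U(j,J)=\max_{k\le J}(|u_{j,k}|+|u_{j+1,k}|)$. The bounds on $c_j$ below (6) imply $U(j\pm1,J-1)\le CM\,U(j,J)$. From any $j$, at most $L+1$ steps reach the bulk. So (16) gives $U(j,2M^{0.84})\ge(CM)^{-L-1}M^{-C}$, which proves (15).

### E. Lower bounds for coherent inputs

We need Cartan's minimum-modulus estimate [12, Chap. I, Theorem 11]. Let $f$ be holomorphic in $|z|\le2eR$ with $f(0)=1$, and let $0<\eta<1$. Then in $|z|\le R$, outside discs whose radii sum to at most $4\eta R$,

$$\ln|f(z)|\ge-\left(2+\ln\frac{3e}{2\eta}\right)\ln\max_{|z'|=2eR}|f(z')|.$$

Suppose now that for each large $N$ we have $O(N)$ entire functions satisfying

$$\max_{|z|\le1}|f|\ge e^{-CN^\gamma},\qquad \max_{|z|\le R}|f|\le e^{C_RN^\gamma}\quad\text{for each }R.\tag{17}$$

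Apply Cartan's estimate about a point where the first maximum is attained, with $\eta=N^{-3}$. In any bounded real interval, the excluded sets for a given $N$ have total length $O(N^{-2})$. By the Borel-Cantelli lemma, almost every real $z$ then satisfies

$$|f(z)|\ge e^{-N^{\gamma+0.01}}\quad\text{for all these functions and all large }N.\tag{18}$$

We use this twice. Fix the input phases and write $|\beta|=r$ and $\alpha^2/\beta=xe^{i\varphi}$, with $x,r>0$. Expanding the input in its sectors, we find that the Fock amplitudes $\psi_{n,m}=\langle n,m|\psi\rangle$ obey

$$\begin{gathered}|\psi_{n,m}|=e^{-(xr+r^2)/2}\,\frac{x^{\sigma/2}r^{N/2}}{\sqrt{M!}}\,|F_{n,m}(x)|,\\ F_{n,m}(x)=\sum_ku_{\lfloor n/2\rfloor,k}\sqrt{\frac{M!}{(M-k)!(2k+\sigma)!}}\;e^{ik\varphi}x^k.\end{gathered}\tag{19}$$

For complex $|x|\le R$, the Cauchy-Schwarz inequality gives $|F_{n,m}|^2\le\sum_k(R^2M)^k/(2k)!\le e^{R\sqrt M}$.

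For $k\le2M^{0.84}$, the square root in (19) is at least $\exp(-CM^{0.84}\ln M)$. Combining (15) with Cauchy's coefficient inequality, we get $\max_{|x|\le1}|F|\ge e^{-N^{0.85}}$ for at least one of any two adjacent basis states. The cases $j=-1$ and $j=M$ of (15) give the same bound for the two end states.

These polynomials satisfy (17) with $\gamma=0.85$. For almost every $x>0$ they therefore have modulus at least $e^{-N^{0.86}}$ for all large $N$. By unitarity no $F_{n,m}$ vanishes identically, so we may also require that none vanishes at $x$. Fix such an $x$.

The states $|n+2,m\rangle$ and $|n,m+1\rangle$ are adjacent in one sector. Keeping only their contributions gives

$$G_{n,m}\ge n!\,m!\left(|\psi_{n+2,m}|^2+|\psi_{n,m+1}|^2\right)\ge\Lambda_{n,m}e^{-CN^{0.86}}.$$

This proves the first relation in (3).

For the second, write

$$\langle a^nb^{\dagger m}\rangle=\sum_{p,q\ge0}\sqrt{\frac{(n+p)!(m+q)!}{p!\,q!}}\;\psi^*_{p,m+q}\psi_{n+p,q}\equiv e^{-xr-r^2}\sqrt{\Lambda_{n,0}\Lambda_{0,m}}\;f_{n,m}(r).$$

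The phases of the amplitudes do not depend on $r$. By (19), the term $(p,q)$ thus contributes a constant times $r^{p+2q}$ to $f_{n,m}$. The absolute values of the terms in the double sum add up to at most $\sqrt{G_{n,0}G_{0,m}}$. Applying (5) at $r=R$, we see that $f_{n,m}$ is entire and bounded by $e^{C_R\sqrt N}$ on $|r|\le R$.

Only $p=q=0$ contributes at $r=0$, and it involves two end states:

$$|f_{n,m}(0)|=|F_{n,0}(x)F_{0,m}(x)|\,e^{O(\ln N)}\ge e^{-CN^{0.86}}.$$

So (17) holds with $\gamma=0.86$, and (18) gives $|f_{n,m}(r)|\ge e^{-N^{0.87}}$ for almost every $r$ and all large $N$. The set of $(x,r)$ on which (3) holds is a Borel set, so Fubini's theorem completes the proof. ∎

## III. Higher-order squeezing

Amplitude powered squeezing [13] concerns the quadrature $Y_\theta=\frac12(e^{-i\theta}a^k+e^{i\theta}a^{\dagger k})$. It is present when

$$A_k(\theta)=(\Delta Y_\theta)^2-\tfrac14\langle[a^k,a^{\dagger k}]\rangle<0.$$

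Normal ordering gives

$$A_k(\theta)=\tfrac12\mathrm{Re}\left(e^{-2i\theta}\langle a^{2k}\rangle\right)+\tfrac12G_{k,0}-\left[\mathrm{Re}\left(e^{-i\theta}\langle a^k\rangle\right)\right]^2.\tag{20}$$

The last two terms together have modulus at most $G_{k,0}/2$. For a typical input, (3) and Stirling's formula yield

$$\frac{|\langle a^{2k}\rangle|}{G_{k,0}}=\sqrt{\frac{(2k)!}{k!}}\,\frac{\Gamma(k/2+1)}{k!}\,e^{O(k^{0.9})}=2^{k/2+O(k^{0.9})}.$$

Consequently,

$$\min_\theta A_k(\theta)=-2^{k/2+O(k^{0.9})}\,\langle a^{\dagger k}a^k\rangle.\tag{21}$$

At every $t\ne0$, the atomic mode of a typical input is thus squeezed at all sufficiently large powers $k$. In particular, its reduced state has no nonnegative $P$ function. Reference [2] treated $k=2$ for $\Omega t<1$.

The two fixed quadratures $\theta=0,\pi/2$ used in [2] are enough for almost every $(\alpha,\beta)\in\mathbb C^2$. Indeed, the symmetry $(\alpha,\beta)\to(e^{i\phi}\alpha,e^{2i\phi}\beta)$ multiplies $\langle a^{2k}\rangle$ by $e^{2ik\phi}$. For almost every $\phi$, the Borel-Cantelli lemma gives $|\mathrm{Re}\langle a^{2k}\rangle|\ge k^{-2}|\langle a^{2k}\rangle|$ for all large $k$. One of $A_k(0)$ and $A_k(\pi/2)$ is then negative.

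## IV. Higher-order antibunching

### A. Pure modes

A mode is antibunched at order $n-1$ when its normalized factorial moment $g^{(n)}$ is below one [14]. Here $g_a^{(n)}=G_{n,0}/\langle N_a\rangle^n$ and $g_b^{(n)}=G_{0,n}/\langle N_b\rangle^n$. For a typical input, (3) gives

$$g_a^{(n)}=\left(\frac{2n|\beta|^2}{e\langle N_a(t)\rangle^2}\right)^{n/2}e^{O(n^{0.9})},\qquad g_b^{(n)}=\left(\frac{\langle N_b(0)\rangle}{\langle N_b(t)\rangle}\right)^{n}e^{O(n^{0.9})}.\tag{22}$$

The atoms are therefore bunched at all large orders. The deepening of atomic antibunching seen for $n=3,4$ in [2] cannot continue indefinitely for a typical input.

The molecules are antibunched at all large orders if their mean number has increased, and bunched if it has decreased. The antibunching statement has no exceptional inputs. For every $\alpha$, $\beta\ne0$, $t$ and $n\ge1$, the bound (5) and $n!\le e\sqrt n\,(n/e)^n$ give

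$$g_b^{(n)}\le e\sqrt n\;e^{|\alpha|^2\sqrt n/|\beta|}\left(\frac{|\beta|^2}{\langle N_b(t)\rangle}\right)^n.\tag{23}$$

A purely atomic input can also be treated without exceptions. For $\beta=0$, every $\alpha\neq0$ and every $t\ne0$,

$$G_{0,n}=\frac{n!\,|\alpha|^{4n}}{(2n)!}\,e^{O(n^{0.9})}.\tag{24}$$

The upper bound is (4) with $z=1+2n/|\alpha|^2$. For the lower bound, keep only the sector $N=2M$ with $M=n+\lceil3n^{0.84}\rceil$. Its weight is $e^{-|\alpha|^2}|\alpha|^{4M}/(2M)!$, and its initial state is $e_M$. Since $u_{k,M}=u_{M,k}$, Eq. (15) with $j=M$ shows that it contains at least $n$ molecules with probability at least $e^{-2M^{0.63}}$. This proves (24).

Thus $g_b^{(n)}$ tends to zero faster than any exponential. This gives a sharp rate for the nonclassicality of the harmonic mode found in [4].

### B. Compound mode

The intermodal antibunching condition of [2] is $G_{1,1}<G_{1,0}G_{0,1}$. Its extension to higher orders is $g_{ab}^{(n,m)}=G_{n,m}/(G_{n,0}G_{0,m})<1$. For a typical input, (3) gives

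$$g_{ab}^{(n,m)}=\binom{n/2+m}{m}^{-1}e^{O(N^{0.9})}.\tag{25}$$

The binomial coefficient is at least $2^{\lfloor\min(n/2,m)\rfloor}$. Hence the compound mode is antibunched whenever $N$ is large and

$$\min(n,m)\ge N^{0.91}.\tag{26}$$

This includes all large orders along any fixed positive ratio $n/m$.

## V. Higher-order entanglement

Hillery and Zubairy [15] proved that a state is entangled if either of the ratios

$$R^{(1)}_{n,m}=\frac{|\langle a^nb^{\dagger m}\rangle|^2}{G_{n,m}},\qquad R^{(2)}_{n,m}=\frac{|\langle a^nb^m\rangle|^2}{G_{n,0}G_{0,m}}$$

exceeds one. These are the HZ-1 and HZ-2 criteria. For a typical input, (3) gives

$$R^{(1)}_{n,m}=\binom{n/2+m}{m}e^{O(N^{0.9})},\qquad\text{in particular}\qquad R^{(1)}_{2m,m}=4^{m+O(m^{0.9})}.\tag{27}$$

At every $t\neq0$, HZ-1 therefore detects the entanglement at all large orders in the range (26). Beyond the lowest order, Ref. [2] evaluated this criterion for $(n,m)=(1,2)$.

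The second criterion behaves in the opposite way. Since $|\langle a^nb^m\rangle|^2\le G_{n,m}$, we have $R^{(2)}_{n,m}\le g_{ab}^{(n,m)}$. By (25), HZ-2 fails at all large orders in the same range.

The entanglement is robust in two respects. Pure loss with transmissions $\eta_a,\eta_b>0$ multiplies both the numerator and the denominator of $R^{(1)}_{n,m}$ by $\eta_a^n\eta_b^m$, so (27) is unchanged. Also, $a^{2m}b^{\dagger m}$ commutes with $\hat N$. Hence $R^{(1)}_{2m,m}$ is unchanged when all coherence between different total atom numbers is removed, as is appropriate for a condensate without a phase reference. The mixed state obtained after both operations is still entangled.

## VI. Conclusions

The large-order moments of the two-mode atom-molecule BEC have been obtained from the exact dynamics, for arbitrary coupling and detuning. At each nonzero time, almost every coherent input shows atomic amplitude powered squeezing, intermodal antibunching and HZ-1 entanglement at all sufficiently large orders, with the two-mode orders in the range (26). The rates (21), (25) and (27) contain no parameters of the system. The same law shows that atomic antibunching ends at a finite order and that HZ-2 eventually fails in that range.

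The law (3) is asymptotic, and we have not computed the order at which it sets in. That order depends on the input and the time, and may be far beyond experimental reach. The squeezing (21) is large compared with $\langle a^{\dagger k}a^k\rangle$ but small compared with the commutator term. The exceptional inputs form a null set that may depend on $t$, and we have not shown it to be empty. A prescribed input is therefore covered only by the upper bounds, including (23), and by (24). Molecular amplitude powered squeezing remains undecided, because $|\langle b^{2k}\rangle|$ and $\langle b^{\dagger k}b^k\rangle$ have the same exponential rate.
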